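\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\pos{\mathbb{R}_{>0}}
\newcommand\trop{\mathbb{R}^t}
\newcommand\A{\mathcal{A}}
\newcommand\X{\mathcal{X}}
\newcommand\Z{\mathcal{Z}}
\newcommand\C{\mathcal{C}}
\newcommand\bi{\mathbf{i}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Nielsen-Thurston theorem for cluster modular groups]
{A short proof of the Nielsen-Thurston theorem for cluster modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishibashi described the periodic, cluster-reducible and cluster-pseudo-Anosov elements of a cluster modular group by their fixed points. We give a short, self-contained proof of his theorem, whose only non-elementary ingredient is Brouwer's theorem for a cube. A scaling inequality for subtraction-free maps replaces both the tropical compactification and the Lefschetz formula for periodic homeomorphisms.
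\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The \emph{cluster modular group} $\Gamma$ of a seed, introduced by Fock and Goncharov \cite{FG09}, is formed by the sequences of mutations and permutations which bring the seed back to itself. It acts on two manifolds $\A(\pos)$ and $\X(\pos)$, on a piecewise-linear space $\X(\trop)$, and on the \emph{cluster complex} $\C$. For a triangulated surface, these are versions of the actions of the mapping class group on the Teichm\"uller space, on measured laminations, and on the arc complex. Guided by Thurston's classification of mapping classes \cite{Thu88}, Ishibashi singled out three types of elements.

\begin{dfn}[Nielsen-Thurston types, \cite{Ish19}]
We call $\phi\in\Gamma$
\begin{enumerate}
\item \emph{periodic} if its order is finite,
\item \emph{cluster-reducible} if it fixes a point of the geometric realization $|\C|$,
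\item \emph{cluster-pseudo-Anosov} (\emph{cluster-pA}) if none of the $\phi^m$ with $m\neq0$ is cluster-reducible.
\end{enumerate}
\end{dfn}

His main theorem reads as follows. Here $\X(\trop)_+$ is the set of tropical points whose coordinates are non-negative in some cluster, and $[L]$ is the ray through a point $L\neq0$.

\begin{thm}[Ishibashi \cite{Ish19}: Theorem \ref{thm:main}]\label{thm:intro}
For a seed of Teichm\"uller type (Definition \ref{dfn:Teich}) and $\phi\in\Gamma$:
\begin{enumerate}
\item $\phi$ is periodic exactly when it fixes a point in each of $\A(\pos)$ and $\X(\pos)$;
\item $\phi$ is cluster-reducible exactly when it fixes a ray $[L]$ with $L\in\X(\trop)_+$;
\item a cluster-pA element $\phi$ fixes a ray $[L]$ with $L\in\X(\trop)\setminus\X(\trop)_+$.
\end{enumerate}
The fixed points in $(1)$ and $(2)$ exist for periodic and cluster-reducible elements, respectively, without any assumption on the seed.
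\end{thm}

The difficult point is that a periodic element has a fixed point. This does not follow from the manifolds being Euclidean spaces, since there are periodic homeomorphisms of Euclidean spaces with no fixed point \cite{CF59,Kis61}. The proof in \cite{Ish19} extends the action to the tropical compactification \cite{FG16,Le16}, collapses the boundary to a point, and applies Brown's Lefschetz formula for homeomorphisms of finite order \cite{Bro82}. That formula requires the fixed point sets of all powers to have finitely generated homology. Further details for the argument of \cite{Ish19} are supplied in an appendix to \cite{Ish26}.

The body of \cite{Ish26} takes a second route, through convexity and the Laurent positivity theorem \cite{GHKK}. It treats all finite subgroups, which we do not. However, it assumes the existence of a \emph{filling set}, so it does not give the statement for an arbitrary seed. Pointers to related results on elements of finite order can be found there. For bipartite quivers, a positive fixed point of the $T$-system is obtained from Brouwer's theorem in \cite[Section 4]{GP19}, given a strictly subadditive labeling.

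Our proof uses no compactification, no homology of fixed point sets and no Laurent phenomenon. It rests on the observation that a subtraction-free map, written in logarithmic coordinates as $f$, satisfies
\[
\|f(\lambda x)-\lambda f(x)\|\le C(\lambda-1)\qquad(\lambda\ge1)
\]
for a constant $C$. If $f$ has no fixed point, Brouwer's theorem gives arbitrarily large $x$ with $f(x)=\lambda x$ and $\lambda>1$. Because the error above is proportional to $\lambda-1$, the orbit of such an $x$ cannot close up in a prescribed number of steps, however near $\lambda$ is to $1$. This gives the following, in which no cluster structure appears.

\begin{prop}[positive maps of finite order: Proposition \ref{prop:periodic}]
Let $F$ be a self-map of $\pos^r$ of finite order. Suppose that each component of each power of $F$ is a quotient of two sums of at most $s$ monomials with coefficient $1$, repetitions being allowed. Then $F$ has a fixed point in $[1/s,s]^r$.
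\end{prop}

Letting the same points $x$ go to infinity produces the fixed ray in Theorem \ref{thm:intro}(3).

The tools are classical: the inequalities between power sums \cite[Chapter II]{HLP}, and the Leray-Schauder alternative with the proof by retraction as in \cite{Sch55}. The idea of finding an invariant ray by Brouwer's theorem is Thurston's. Our contribution is the proof of Proposition \ref{prop:periodic}, which we have not found in the literature, and the resulting economy. The steps that use the two conditions defining Teichm\"uller type, and the map $\Psi$ of Section \ref{sub:red}, are condensed from \cite{Ish19}, which in turn draws on \cite[Section 5]{FG09}. They are proved here in full.

Section \ref{sec:def} contains only definitions. Section \ref{sec:NT} contains the whole proof, with one subsection for each type.

\section{Definitions on cluster modular groups}\label{sec:def}

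We use the objects of \cite{FG09} with the conventions of \cite{Ish19}, and write everything in the coordinates of the initial seed.

\subsection{Charts and the cluster modular group}

A \emph{seed} $\bi=(I,I_0,\epsilon,d)$ is given by finite sets $I\supset I_0$, a rational matrix $\epsilon=(\epsilon_{ij})_{i,j\in I}$ which is integral outside $I_0\times I_0$, and positive integers $d_i$ with greatest common divisor $1$ making $(\epsilon_{ij}d_j)$ skew-symmetric. Put $J:=I\setminus I_0$ and $n:=|J|$. As usual, $n\geq1$. Set
\[
\A(\pos):=\pos^I,\qquad \X(\pos):=\pos^J,
\]
with coordinate functions $A=(A_i)_{i\in I}$ and $X=(X_i)_{i\in J}$. The pair $(\Z,Z)$ stands for either $(\A,A)$ or $(\X,X)$.

\begin{dfn}[charts]
For $k\in J$, the \emph{mutation} $\mu_k$ turns a triple $(\epsilon,A,X)$ into the triple $(\epsilon',A',X')$ with
\begin{gather*}
\epsilon'_{ij}=\begin{cases}-\epsilon_{ij}&\text{if }k\in\{i,j\},\\
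\epsilon_{ij}+\frac12\bigl(|\epsilon_{ik}|\epsilon_{kj}+\epsilon_{ik}|\epsilon_{kj}|\bigr)&\text{otherwise},\end{cases}\\
A'_k=A_k^{-1}\Bigl(\prod_{\epsilon_{kj}>0}A_j^{\epsilon_{kj}}+\prod_{\epsilon_{kj}<0}A_j^{-\epsilon_{kj}}\Bigr),\qquad A'_i=A_i\quad(i\neq k),\\
X'_k=X_k^{-1},\qquad X'_i=X_i\bigl(1+X_k^{\sgn\epsilon_{ki}}\bigr)^{\epsilon_{ki}}\quad(i\neq k).
\end{gather*}
It is an involution. A \emph{relabeling} applies a permutation $\sigma$ of $J$ to all indices at once. A \emph{chart} is a triple $v=(\epsilon^v,A^v,X^v)$ reached from $v_0:=(\epsilon,A,X)$ by finitely many mutations and relabelings.
\end{dfn}

Each $Z^v$ is a global coordinate system on $\Z(\pos)$. One often finds $-\epsilon_{ik}$ in place of $\epsilon_{ki}$ in the formula for $X_i'$; our proof applies to either convention.

\begin{dfn}[the cluster modular group]
The group $\Gamma$ consists of the pairs of maps $\phi=(A^v,X^v)$, where $v$ is a chart with $\epsilon^v=\epsilon$. The product is composition. The first member of the pair gives the action on $\A(\pos)$ and the second gives the action on $\X(\pos)$.
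\end{dfn}

The group also acts on charts, by $\phi v:=(\epsilon^v,A^v\circ\phi^{-1},X^v\circ\phi^{-1})$. This action commutes with mutations and relabelings. It is free, because $A^v$ and $X^v$ are injective.

\subsection{The cluster complex}

A \emph{cluster} $\bar v$ is a chart $v$ taken up to relabeling. The clusters are the vertices of a connected graph $\C^\vee$ of valency at most $n$, whose edges are the mutations. Let $d_{\C^\vee}$ be its graph metric.

\begin{dfn}[the cluster complex]
Let $\Sigma:=\{w\in\R_{\ge0}^J\mid\sum_iw_i=1\}$. The space $|\C|$ consists of the classes $[v,w]$ of pairs of a chart $v$ and a point $w\in\Sigma$, under the equivalence relation generated by the moves
\begin{equation}\label{eq:moves}
(v,w)\sim(\sigma v,\sigma w),\qquad\qquad (v,w)\sim(\mu_kv,w)\quad\text{if }w_k=0.
\end{equation}
The group $\Gamma$ acts by $\phi[v,w]:=[\phi v,w]$.
\end{dfn}

Thus there is one simplex for each cluster, and $\mu_k$ glues two simplices along the facet opposite to the vertex $k$. In \cite{Ish19} the same space is built in two steps: the simplices are glued along a tree, and then those carrying the same cluster are identified.

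\subsection{Positive maps and the tropical space}

\begin{dfn}[positive maps]
A map $F:\pos^r\to\pos^r$ is \emph{positive}, of \emph{size at most $s$}, if each of its components can be written as
\[
\frac{X^{a_1}+\dots+X^{a_p}}{X^{b_1}+\dots+X^{b_q}}\qquad(a_j,b_j\in\mathbb{Z}^r,\ \ 1\le p,q\le s),
\]
where the exponents need not be distinct. Its \emph{logarithmic form} is $f:=\log\circ F\circ\exp:\R^r\to\R^r$, and its \emph{tropical limit} is $\Trop F(x):=\lim_{\lambda\to\infty}f(\lambda x)/\lambda$.
\end{dfn}

Passing to the tropical limit replaces sums, products and quotients by maxima, sums and differences. So $\Trop F$ is continuous and commutes with positive scalars. A composite of positive maps is positive, and $\Trop$ respects composition. In particular, each $Z^v$ is positive with positive inverse, and $\Gamma$ acts on $\Z(\pos)$ by positive maps.

\begin{dfn}[the tropical space]
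Set $\X(\trop):=\R^J$, and let $\Gamma$ act by the tropical limit of its action on $\X(\pos)$. Each chart $v$ gives a coordinate system $\xi_v:=\Trop X^v:\X(\trop)\to\R^J$, which is a bijection. The chart is \emph{non-negative for} $L$ if $\xi_v(L)\in\R^J_{\ge0}$. The points admitting a non-negative chart form the subset $\X(\trop)_+$.
\end{dfn}

The definition of $\phi v$ gives
\begin{equation}\label{eq:equiv}
\xi_{\phi v}=\xi_v\circ\phi^{-1}.
\end{equation}
The tropical mutation rule is $x'_k=-x_k$ and $x'_i=x_i+\epsilon_{ki}\max\{0,(\sgn\epsilon_{ki})x_k\}$ for $i\neq k$. It is the identity on $\{x_k=0\}$, so that
\begin{equation}\label{eq:wall}
\xi_{\mu_kv}(L)=\xi_v(L)\quad\text{whenever }\xi_v(L)_k=0.
\end{equation}

\section{Nielsen-Thurston types and fixed points}\label{sec:NT}

\begin{dfn}[seeds of Teichm\"uller type, \cite{Ish19}]\label{dfn:Teich}
A seed is \emph{of Teichm\"uller type} if it has both of the following properties.
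\begin{enumerate}
\item[(T1)] Let $\Z=\A$ or $\X$. Given a chart $v$, a point $g\in\Z(\pos)$ and $M>0$, there is $B>0$ such that every chart $v'$ with $\epsilon^{v'}=\epsilon^v$ and $d_{\C^\vee}(\bar v',\bar v)\ge B$ satisfies $\max_{i\in J}|\log Z_i^{v'}(g)|\ge M$.
\item[(T2)] Any two charts which are non-negative for the same point $L$ are joined by a finite sequence of relabelings and mutations, each mutation being at an index where the current coordinate of $L$ vanishes.
\end{enumerate}
\end{dfn}

The next statement contains Theorems 0.2 and 2.2 of \cite{Ish19}.

\begin{thm}\label{thm:main}
For any seed and any $\phi\in\Gamma$:
\begin{enumerate}
\item[(1)] if $\phi$ is periodic, it fixes a point of $\A(\pos)$ and a point of $\X(\pos)$;
\item[(2)] if $\phi$ is cluster-reducible, then $\phi L=L$ for some non-zero $L\in\X(\trop)_+$.
\end{enumerate}
For a seed of Teichm\"uller type, in addition:
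\begin{enumerate}
\item[(1)$'$] if $\phi$ fixes a point of $\A(\pos)$ or of $\X(\pos)$, it is periodic;
\item[(2)$'$] if $\phi[L]=[L]$ for some non-zero $L\in\X(\trop)_+$, then $\phi$ is cluster-reducible;
\item[(3)] if $\phi$ is cluster-pA, then $\phi L=\lambda L$ for some $L\in\X(\trop)\setminus\X(\trop)_+$ and $\lambda\ge1$.
\end{enumerate}
\end{thm}

From now on $\|x\|:=\max_i|x_i|$. The one result we quote is Brouwer's theorem: every continuous self-map of the cube $Q_R:=\{x\in\R^r\mid\|x\|\le R\}$ has a fixed point.

\subsection{Periodic classes}

\begin{lem}[the scaling inequality]\label{lem:scaling}
The logarithmic form $f$ of a positive map of size at most $s$ satisfies
\[
\|f(\lambda x)-\lambda f(x)\|\le(\lambda-1)\log s\qquad\text{for all }x\in\R^r,\ \lambda\ge1.
\]
\end{lem}

\begin{proof}
Each component of $f$ is the difference of two functions of the form $h(x)=\log\sum_{j=1}^pe^{\langle a_j,x\rangle}$ with $p\le s$. The positive numbers $u_j:=e^{\langle a_j,x\rangle-h(x)}$ add up to $1$. Hence $p^{1-\lambda}\le\sum_ju_j^\lambda\le1$, by the convexity of $u\mapsto u^\lambda$ and by $u_j^\lambda\le u_j$. Therefore
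\[
\lambda h(x)-h(\lambda x)=-\log\sum_ju_j^\lambda\ \in\ \bigl[0,(\lambda-1)\log s\bigr].
\]
Two numbers in this interval differ by at most $(\lambda-1)\log s$.
\end{proof}

\begin{lem}[the Leray-Schauder alternative]\label{lem:LS}
Let $R>0$, and let $f:\R^r\to\R^r$ be continuous with no fixed point in $Q_R$. Then $f(x)=\lambda x$ for some $x$ with $\|x\|=R$ and some $\lambda>1$.
\end{lem}

\begin{proof}
Put $\lambda(x):=\max\{1,\|f(x)\|/R\}$. The map $x\mapsto f(x)/\lambda(x)$ sends $Q_R$ to itself, so it fixes some $x$. As $f(x)\neq x$, we have $\lambda(x)>1$. Thus $\lambda(x)=\|f(x)\|/R$ and $\|x\|=R$.
\end{proof}

\begin{prop}[positive maps of finite order]\label{prop:periodic}
Let $F$ be a positive map with $F^m=\mathrm{id}$, where $m\ge1$, and choose $s$ so that $F^0,\dots,F^{m-1}$ have size at most $s$. Then $F$ has a fixed point in $[1/s,s]^r$.
\end{prop}

\begin{proof}
Let $f$ be the logarithmic form of $F$, let $C:=\log s$, and let $R>C$. Suppose that $f$ has no fixed point in $Q_R$, and take $x$ and $\lambda>1$ from Lemma \ref{lem:LS}. For $0\le k<m$, Lemma \ref{lem:scaling} applied to $F^k$ gives
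\[
\|f^{k+1}(x)\|=\|f^k(\lambda x)\|\ge\lambda\|f^k(x)\|-(\lambda-1)C.
\]
In other words, the numbers $\rho_k:=\|f^k(x)\|-C$ satisfy $\rho_{k+1}\ge\lambda\rho_k$. Since $\rho_0=R-C>0$, we get $\rho_m\ge\lambda^m\rho_0>\rho_0$, contradicting $f^m(x)=x$. So $f$ has a fixed point in $Q_R$ for every $R>C$, and by compactness it has one in $Q_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(1)$ and $(1)'$]
For (1), apply Proposition \ref{prop:periodic} to the action of $\phi$ on $\A(\pos)$ and to its action on $\X(\pos)$.

For (1)$'$, let $\phi$ fix $g\in\Z(\pos)$. All the charts $\phi^kv_0$ have the same matrix $\epsilon$, and they assign the same coordinates $Z(\phi^{-k}g)=Z(g)$ to $g$. By (T1) with $M>\max_i|\log Z_i(g)|$, their clusters lie in a ball of $\C^\vee$. A ball has finitely many clusters and a cluster has at most $n!$ charts, so $\phi^kv_0=\phi^lv_0$ for some $k\neq l$. The action on charts is free, hence $\phi^{k-l}=1$.
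\end{proof}

\begin{ex}[type $A_2$]
The map $\phi(A_0,A_1)=(A_1,(1+A_1)/A_0)$ has order $5$. The components of its powers are
\[
A_0,\quad A_1,\quad\frac{1+A_1}{A_0},\quad\frac{1+A_0+A_1}{A_0A_1},\quad\frac{1+A_0}{A_1}.
\]
So Proposition \ref{prop:periodic} gives a fixed point in $[1/3,3]^2$. It is $A_0=A_1=(1+\sqrt5)/2$.
\end{ex}

\subsection{Cluster-reducible classes}\label{sub:red}

\begin{proof}[Proof of Theorem \ref{thm:main} $(2)$ and $(2)'$]
By \eqref{eq:wall}, the point $\xi_v^{-1}(w)$ is unchanged by the moves \eqref{eq:moves}. So we have a map
\[
\Psi:|\C|\to\X(\trop)_+\setminus\{0\},\qquad[v,w]\mapsto\xi_v^{-1}(w).
\]
It is $\Gamma$-equivariant by \eqref{eq:equiv}, and thus sends fixed points to fixed points. This proves (2).

For (2)$'$, let $\phi L=\lambda L$ with $\lambda>0$, and let $v$ be a non-negative chart for $L\neq0$. Rescale $L$ so that $w:=\xi_v(L)$ lies in $\Sigma$. By \eqref{eq:equiv} we have $\xi_{\phi v}(L)=\lambda^{-1}w$, so $\phi v$ is also non-negative for $L$. Join $v$ to $\phi v$ as in (T2). As $v'$ runs along this sequence, \eqref{eq:wall} shows that the pair $(v',\xi_{v'}(L))$ changes by the moves \eqref{eq:moves}. Hence $(v,w)\sim(\phi v,\lambda^{-1}w)$. The moves preserve the sum of the coordinates, so $\lambda=1$ and $[v,w]=\phi[v,w]$.
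\end{proof}

\subsection{Cluster-pA classes}

\begin{prop}[fixed rays]\label{prop:ray}
If a positive map $F$ has no fixed point, then $\Trop F(L)=\lambda L$ for some $L\neq0$ and $\lambda\ge1$.
\end{prop}

\begin{proof}
Let $F$ have size at most $s$ and logarithmic form $f$. Dividing the inequality of Lemma \ref{lem:scaling} by $\lambda$ and letting $\lambda\to\infty$, we get $\|\Trop F(x)-f(x)\|\le\log s$ for all $x$. For $R=1,2,\dots$, Lemma \ref{lem:LS} gives $L_R$ of norm $1$ and $\lambda_R>1$ with $f(RL_R)=\lambda_RRL_R$. By homogeneity,
\[
\|\Trop F(L_R)-\lambda_RL_R\|\le(\log s)/R.
\]
Along a subsequence, $L_R$ tends to some $L$ of norm $1$. Then $\lambda_R$ tends to $\lambda:=\|\Trop F(L)\|$, so that $\lambda\ge1$ and $\Trop F(L)=\lambda L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(3)$]
The identity is cluster-reducible, so a cluster-pA element $\phi$ is not periodic. By (1)$'$ it has no fixed point in $\X(\pos)$. Proposition \ref{prop:ray} gives $L\neq0$ and $\lambda\ge1$ with $\phi L=\lambda L$. Since $\phi$ is not cluster-reducible, (2)$'$ shows that $L\notin\X(\trop)_+$.
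\end{proof}

\begin{ex}[type $L_k$]
For the quiver with two vertices and $k\ge2$ parallel arrows, the element $\phi=(0\ 1)\circ\mu_0$ acts by $\phi(X_0,X_1)=(X_1(1+X_0)^k,X_0^{-1})$. A fixed point would satisfy $X_0^2=(1+X_0)^k$, which is impossible for $X_0>0$. The tropical action is $(x_0,x_1)\mapsto(x_1+k\max\{0,x_0\},-x_0)$, and the conclusion of Proposition \ref{prop:ray} holds with $\lambda=(k+\sqrt{k^2-4})/2$ and $L=(\lambda,-1)$.
\end{ex}

\end{document}
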